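\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[subsection]{Definition}
\numberwithin{equation}{section}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\Sk}{{\rm Sk}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Local relations in higher dimensions]{Local relations and skein modules for the Tutte polynomial in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At the Beraha numbers the Tutte polynomial of planar graphs obeys additional local relations, which give rise to topological quantum field theories. Krushkal and Renardy asked whether their polynomials of $n$-complexes in $2n$-manifolds have such evaluations. We determine all linear local relations for every $n\geq 2$. With real coefficients only trivial evaluations satisfy additional relations. With coefficients mod $p$ the powers of $p$ replace the Beraha numbers, and a single relation generates the rest.

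We then compute the associated skein modules of every closed oriented $2n$-manifold. At the powers of $p$ they reduce to the state spaces of a finite gauge theory. We also answer the question of Krushkal and Renardy on embeddings in real homology spheres.
\end{abstract}

\maketitle

\section{Introduction}

The Tutte polynomial of planar graphs satisfies two kinds of local relations. The contraction-deletion rule holds for all values of the variables. Additional relations appear when the parameter $Q$ of the Potts model is a Beraha number $4\cos^2(\pi/r)$. Tutte found one for the chromatic polynomial at the square of the golden ratio \cite{Tutte}. In general they come from the Jones--Wenzl projectors \cite{FK}, which generate all additional relations in the Temperley--Lieb category \cite{GW}. Pictures on a surface modulo both kinds of relations form a finite-dimensional vector space, the state space of a topological quantum field theory \cite{FNWW, FK2}.

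V. Krushkal and D. Renardy \cite{KR} introduced a Tutte polynomial $T_K(X,Y)$ for $n$-dimensional complexes, and a refinement $P_{K,M}(X,Y,A,B)$ for complexes in a $2n$-manifold $M$. They asked whether any evaluations of these polynomials satisfy additional local relations, and suggested that such relations would differ in nature from the planar ones \cite[Section 8, question 2]{KR}. In this paper we answer that question for all $n\geq2$ and develop the resulting skein theory.

The answer depends on the coefficients of homology. For real coefficients, as used in \cite{KR}, it is negative apart from trivial evaluations (theorem \ref{real theorem}). For coefficients in $\F_p$, the polynomial $T$ satisfies an additional relation exactly when $XY=p^m$ for an integer $m\geq0$. One relation, supported on $m+1$ spheres, then generates all the others (theorems \ref{mod p theorem} and \ref{generator theorem}). An evaluation of $P$ at non-zero values satisfies an additional relation in all manifolds exactly when
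$$XA^2=p^a,\qquad YB^2=p^b,\qquad AB=\pm p^{-c}$$
for integers $a,b,c\geq0$, with $AB\neq-1$ if $n$ is even (theorem \ref{P theorem}).

Our second main result is the computation of the skein module, the span of the $n$-dimensional polyhedra in $M$ modulo local relations. We show that polyhedra up to local homological moves correspond bijectively to isomorphism classes of pairs
$$(\cM,x),\qquad \cM \text{ a finitely presented } \F[\pi_1M]\text{-module},\qquad x\in H_n(M;\cM),$$
where $\F$ is the coefficient field (theorem \ref{skein theorem}). For simply connected $M$ this says that the homological data underlying $P$ form a complete invariant. Imposing the additional relation at $XY=p^m$ gives a space of dimension
$$\sum_{\cE}\big|H_n(M;\cE)/{\rm Aut}(\cE)\big|,$$
where $\cE$ runs over the isomorphism classes of $m$-dimensional representations of $\pi_1M$ over $\F_p$ (theorem \ref{gauge theorem}). This is the state space of a Dijkgraaf--Witten theory \cite{DW, Quinn}.

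Finally, question 1 of \cite{KR} asks whether $P_{K,M}(1,1,0,1)$ counts the subcomplexes whose neighborhoods embed in a homology sphere. For real homology spheres this is false in dimension $4$ and true in dimension $6$. In higher dimensions the rational Pontryagin classes are the only further obstruction (theorem \ref{sphere theorem}).

Contraction-deletion rules for $T$ were given in \cite{BBC}. The counting interpretation of the values $p^m$ goes back to Crapo and Rota \cite{CR}, and the connection of $T$ with lattice gauge theory is developed in \cite{HS, DS}. The closest earlier work is that of F. Knop \cite{Knop}, who proved that the singular parameters of the tensor category of linear relations over $\F_p$ are the powers of $p$. After the topological reduction in section \ref{pairing section}, his result gives the special values for $M=S^{2n}$, and we follow his use of M\"obius functions. See \cite{HaS, EH} for related categories and their tensor ideals. The contributions of this paper are the reduction itself, the classification for real coefficients and for $P$, the computation of the skein modules, and the embedding criterion.

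Section \ref{background} contains the definitions. Section \ref{pairing section} reduces local relations to linear algebra and treats real coefficients, and section \ref{finite section} treats finite fields. Skein modules are computed in section \ref{skein section}. Section \ref{examples} gives examples and the result on homology spheres, and section \ref{questions} indicates what remains open.

\section{Background} \label{background}

Throughout, $n\geq2$ and $M$ is a closed connected oriented PL $2n$-manifold. Homology has coefficients in $\F=\Q$ or $\F_p$ unless indicated otherwise, and $b_i=\dim H_i$. Real and rational coefficients give the same polynomials. A \emph{polyhedron} is a compact subpolyhedron of $M$ of dimension at most $n$, and a \emph{complex} is a triangulated polyhedron. We use general position and regular neighborhoods as in \cite{RS}.

\subsection{The polynomials $T$ and $P$}
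Let $|K|$ be the number of $n$-simplices of a complex $K$. Sums over $L\subset K$ run over the \emph{spanning} subcomplexes, those containing the $(n-1)$-skeleton. Let $V(L)$ be the image of $H_n(L)\to H_n(M)$, and let $k(L)$ be the dimension of its kernel. For a subspace $V\subset H_n(M)$, let $s(V)$ be the rank of the intersection form on $V$. The polynomials of \cite{KR} are
\begin{align*}
T_K&=\sum_{L\subset K}X^{b_{n-1}(L)-b_{n-1}(K)}\,Y^{b_n(L)},\\
P_{K,M}&=\sum_{L\subset K}X^{b_{n-1}(L)-b_{n-1}(K)}\,Y^{k(L)}A^{s(V(L))}B^{s(V(L)^\perp)}.
\end{align*}
As for graphs, a global factor has to be removed before discussing local relations. Put $Q=XY$. A \emph{weight} is a complex function $u$ on the subspaces of $H_n(M)$ which is not identically zero. Set
\begin{equation}\label{state sum}
F^u_K=\sum_{L\subset K}X^{|K|-|L|}\,Q^{k(L)}\,u(V(L)).
\end{equation}
Counting Euler characteristics gives $b_{n-1}(L)-b_{n-1}(K)+b_n(K)=|K|-|L|+b_n(L)$. Therefore $F^u_K=X^{b_n(K)}T_K$ for $u(V)=Q^{\dim V}$, and $F^u_K=X^{b_n(K)}P_{K,M}$ for
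\begin{equation}\label{P weight}
u(V)=X^{\dim V}A^{s(V)}B^{s(V^\perp)}.
\end{equation}
At $X=-1$ the first of these is the usual normalization of the flow polynomial. The refinements $\widetilde P$ and $\overline P$ of \cite{KR} also have the form (\ref{state sum}).

\subsection{Local relations}
Let $D\subset M$ be a $2n$-ball, and let $\Gamma\subset\partial D$ be a complex of dimension less than $n$. A \emph{filling} of $\Gamma$ is a complex in $D$ which meets $\partial D$ in the subcomplex $\Gamma$. An \emph{exterior} is such a complex in $D'=M\smallsetminus{\rm int}\,D$.

\begin{Definition}
A \emph{local relation} for the evaluation $(X,Y,u)$ is a finite linear combination $\sum c_iK_i$ of fillings of some $\Gamma$ such that $\sum c_iF^u_{K_i\cup K'}=0$ for every exterior $K'$. It is \emph{generic} if it is the specialization of a combination with coefficients in $\C[X,Y]$ which is a local relation for all evaluations. Otherwise it is \emph{additional}.
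\end{Definition}

\subsection{The lattice of subspaces} \label{lattice}
For a finite-dimensional $\F$-vector space $H$, let $\mathcal G(H)$ be the complex vector space with a basis element $[W]$ for each subspace $W\subset H$.

Suppose $\F=\F_p$. The M\"obius function of the lattice of subspaces is $\mu(W,U)=(-1)^cp^{c(c-1)/2}$, where $c=\dim U/W$. The elements
$$\eps_U=\sum_{W\subset U}\mu(W,U)[W]$$
form a second basis, and $[W]=\sum_{U\subset W}\eps_U$. Thus the coefficient of $\eps_U$ in $\sum c_W[W]$ is $\sum_{W\supset U}c_W$. Given a weight $u$, define $\hat u$ by $u(V)=\sum_{V'\subset V}\hat u(V')$. The \emph{degree} of $u$ is the largest dimension of a subspace on which $\hat u\neq0$.

\section{Local relations and a pairing of subspaces} \label{pairing section}

The Beraha numbers arise because only non-crossing partitions can be realized by graphs in a disk. For $n\geq2$ there is no such restriction, since double points do not affect $n$-dimensional homology.

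\begin{lemma}\label{realization}
Let $E$ be a compact connected $2n$-manifold, and let $\Gamma\subset\partial E$ be a complex of dimension less than $n$. For every subspace $R\subset H_n(E,\Gamma)$ there is a complex $L\subset E$, meeting $\partial E$ in the subcomplex $\Gamma$, such that $H_n(L,\Gamma)$ maps isomorphically onto $R$.
\end{lemma}

\begin{proof}
Let $c$ be the codimension of $R$, and let $G={\mathbb Z}^c$ or $\F_p^c$ according to the characteristic. Choose $f\colon(E,\Gamma)\to(K(G,n),*)$ so that the induced map on $H_n$ has kernel $R$. The complex $\Gamma$ lifts to the homotopy fiber $E'$ of $f$, and we regard $E'\to E$ as an inclusion. By the relative Hurewicz theorem $H_n(E,E')\cong H_n(K(G,n))$. The exact sequence of the triple now shows that $H_n(E',\Gamma)$ has image $R$ in $H_n(E,\Gamma)$.

Hence there are a finite simplicial complex $J\supset\Gamma$ of dimension at most $n$ and a map $J\to E$, extending the inclusion of $\Gamma$, such that $H_n(J,\Gamma)$ has image $R$. If $z\neq0$ is in the kernel, delete an open $n$-simplex in the support of $z$. The image does not change, since any relative cycle can be corrected by a multiple of $z$ so as to avoid this simplex. After finitely many steps the kernel is zero.

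Attach a collar to $J$ along $\Gamma$, map it to a collar of $\partial E$ as a product, and push the rest of $J$ inward. In general position the map is a PL embedding except for finitely many double points in the interior. Its image $L$ is homotopy equivalent, relative to $\Gamma$, to $J$ with arcs attached. So $H_n(L,\Gamma)\cong H_n(J,\Gamma)$. The collar allows us to triangulate $L$ without subdividing $\Gamma$.
\end{proof}

Return to $\Gamma\subset\partial D$ and put $H=H_{n-1}(\Gamma)$. The boundary map identifies $H_n(D,\Gamma)$ with $H$. For a filling $L$, let $W(L)\subset H$ be the image of $H_n(L,\Gamma)$. By lemma \ref{realization}, for each subspace $W$ we may fix a filling $L_W$ with
$$W(L_W)=W,\qquad b_n(L_W)=0.$$

Since $H_{n-1}(\partial D)=0$, the boundary map together with the map to $H_n(M,D)\cong H_n(M)$ identifies $H_n(D',\Gamma)$ with $H\oplus H_n(M)$. For an exterior $L'$, let $R(L')$ be the image of $H_n(L',\Gamma)$ in this space. The kernel has dimension $k(L')$. By lemma \ref{realization}, every subspace $R$ is realized by an exterior with $k(L')=0$.

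Given $W\subset H$ and $R\subset H\oplus H_n(M)$, let $\phi$ be the projection of $R\cap(W\oplus H_n(M))$ to $H_n(M)$, and define
\begin{equation}\label{pairing}
(W,R)=Q^{\dim\ker\phi}\,u({\rm im}\,\phi).
\end{equation}
Extend this linearly to $\mathcal G(H)$, and call $\xi\in\mathcal G(H)$ \emph{null} if $(\xi,R)=0$ for all $R$. An $n$-cycle of $L\cup L'$ is a pair of relative cycles with opposite boundaries. So for $W=W(L)$ and $R=R(L')$,
\begin{equation}\label{gluing}
V(L\cup L')={\rm im}\,\phi,\qquad k(L\cup L')=b_n(L)+k(L')+\dim\ker\phi.
\end{equation}
To a filling $K$ we associate the vector
$$\langle K\rangle=\sum_{L\subset K}X^{|K|-|L|}Q^{b_n(L)}[W(L)]\in\mathcal G(H).$$

\begin{lemma}\label{reduction}
Let $\xi=\sum c_i\langle K_i\rangle$. The combination $\sum c_iK_i$ is a local relation if and only if $\xi$ is null, and it is a generic relation if and only if $\xi=0$. Every $\xi\in\mathcal G(H)$ arises in this way.
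\end{lemma}

\begin{proof}
By (\ref{gluing}),
$$\sum c_iF^u_{K_i\cup K'}=\sum_{L'\subset K'}X^{|K'|-|L'|}Q^{k(L')}(\xi,R(L')).$$
By induction on $|K'|$, these sums all vanish if and only if $Q^{k(K')}(\xi,R(K'))=0$ for all exteriors $K'$. This proves the first statement. By inclusion-exclusion, the combination $e_W=\sum_{L\subset L_W}(-X)^{|L_W|-|L|}L$ has $\langle e_W\rangle=[W]$, which proves the last one.

Write $\sum c_i\langle K_i\rangle=\sum a_W(X,Y)[W]$ with $X,Y$ as variables. If $\xi=0$ at the given evaluation, then $\sum c_iK_i$ is the specialization of $\sum c_iK_i-\sum a_We_W$, which is a local relation for all evaluations.

Conversely, $(W,W'\oplus0)=Q^{\dim W\cap W'}u(0)$. On any finite set of subspaces the matrix $(Q^{\dim W\cap W'})$ has non-zero determinant as a polynomial in $Q$, because the diagonal gives the unique term of top degree. So the vector of a relation valid for all evaluations vanishes identically.
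\end{proof}

The last paragraph applies equally to relations with polynomial coefficients which are only assumed to hold for all evaluations of $T$, or of $P$. So the notion of a generic relation does not depend on which family is used. An evaluation has an additional relation exactly when there is a non-zero null vector for some $H$.

\begin{theorem}\label{real theorem}
With rational or real coefficients, an evaluation has an additional local relation if and only if $Q=1$ and $u$ is constant. In that case $F^u_K=u(0)(1+X)^{|K|}$.
\end{theorem}

\begin{proof}
If $Q=1$ and $u$ is constant, then $[W]-[W']$ is always null. Suppose otherwise. For $0\neq w\in H$, $v\in H_n(M)$ and $V\subset H_n(M)$, put $R=0\oplus V$ and $R'=R+\langle(w,v)\rangle$. The difference $(W,R')-(W,R)$ is zero if $w\notin W$. If $w\in W$ it equals
$$\delta=\begin{cases}(Q-1)\,u(V)&\text{if }v\in V,\\ u(V+\langle v\rangle)-u(V)&\text{if }v\notin V.\end{cases}$$
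By assumption we can choose $V$ and $v$ with $\delta\neq0$. So a null vector $\sum c_W[W]$ satisfies $\sum_{W\ni w}c_W=0$ for all $w\neq0$.

Let $W_0$ be maximal with $c_{W_0}\neq0$. Then $W_0\neq0$, because $[0]$ is not null. A rational vector space is not a finite union of proper subspaces, so some non-zero $w\in W_0$ lies in no other $W$ with $c_W\neq0$. This gives $c_{W_0}=0$, a contradiction.
\end{proof}

\section{Local relations over a finite field} \label{finite section}

In this section $\F=\F_p$.

\begin{theorem}\label{mod p theorem}
An evaluation $(X,Y,u)$ has an additional local relation if and only if $Q=p^m$ for an integer $m\geq\deg u$. In that case, for every $\Gamma$, the null vectors are spanned by the $\eps_U$ with $\dim U>m$.
\end{theorem}

\begin{proof}
We first show that any linear map $\phi\colon Z_0\to H_n(M)$ satisfies
\begin{equation}\label{identity}
Q^{\dim\ker\phi}\,u({\rm im}\,\phi)=\sum_{Z\subset Z_0}\hat u(\phi Z)\prod_{i=\dim\phi Z}^{\dim Z-1}(Q-p^i).
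\end{equation}
Both sides are polynomials in $Q$, so we may take $Q=p^l$ with $l$ large. For $V\subset{\rm im}\,\phi$, fix a surjection $\F^l\to V$. It has $Q^{\dim\ker\phi}$ lifts to $Z_0$. If $\phi Z=V$, the number of lifts with image $Z$ is the number of ways to extend $\dim V$ independent functionals on $\F^l$ to $\dim Z$ independent ones. This is the product in (\ref{identity}). Multiplying by $\hat u(V)$ and summing over $V$ proves the formula.

Let ${\rm pr}_1,{\rm pr}_2$ be the projections of $H\oplus H_n(M)$. By (\ref{pairing}), (\ref{identity}) and M\"obius inversion,
\begin{equation}\label{diagonal}
(\eps_U,R)=\sum_{Z\subset R,\ {\rm pr}_1Z=U}\hat u({\rm pr}_2Z)\prod_{i=\dim{\rm pr}_2Z}^{\dim Z-1}(Q-p^i).
\end{equation}

Suppose $Q=p^m$ with $m\geq\deg u$. If $\dim U>m$, a term with $\hat u({\rm pr}_2Z)\neq0$ has $\dim{\rm pr}_2Z\leq m<\dim Z$, so it vanishes. Hence $\eps_U$ is null. Next choose $V$ with $u(V)\neq0$. Since $(W,U\oplus V)=Q^{\dim W\cap U}u(V)$, the pairing $(\eps_{U'},U\oplus V)$ is zero unless $U'\subset U$, and
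$$(\eps_U,U\oplus V)=u(V)\prod_{i<\dim U}(Q-p^i).$$
This is non-zero for $\dim U\leq m$. Considering a minimal $U$ that occurs, we see that no non-zero combination of the $\eps_U$ with $\dim U\leq m$ is null.

Conversely, let $\xi=\sum c_W[W]\neq0$ be null for an arbitrary evaluation. Put $d=\deg u$, and choose $V_0$ of dimension $d$ with $\hat u(V_0)\neq0$. Consider
$$\xi'=\sum_{W\subset H}\ \sum_{W'\subset\F^d}c_W\,\mu(W',\F^d)\,[W\oplus W']\in\mathcal G(H\oplus\F^d).$$
This vector is non-zero. For fixed $W'$ and $R\subset H\oplus\F^d\oplus H_n(M)$ we have
$$(W\oplus W',R)=Q^{\dim R\cap(0\oplus W'\oplus0)}\,(W,R'),$$
where $R'=\{(w,v):(w,w',v)\in R\text{ for some }w'\in W'\}$. So $\xi'$ is null.

By section \ref{lattice}, $\eps_U$ can occur in $\xi'$ only if $U$ projects onto $\F^d$. Take a minimal $U$ that occurs, and let $R$ be the graph of a surjection $U\to V_0$. By (\ref{diagonal}), $(\xi',R)$ is a non-zero multiple of $\prod_{i=d}^{\dim U-1}(Q-p^i)$. Therefore $Q=p^m$ for some $m\geq d$.
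\end{proof}

The weight $Q^{\dim V}$ has $\hat u(V)=\prod_{i<\dim V}(Q-p^i)$. So $T$ has an additional relation exactly when $XY$ is a power of $p$.

Fix a union $\Gamma_0$ of $m+1$ disjoint $(n-1)$-spheres in the boundary of a ball $D_0$. The analogue of the Jones--Wenzl projector is the \emph{basic relation}
\begin{equation}\label{basic}
\sum_{W\subset\F^{m+1}}\mu(W,\F^{m+1})\,e_W.
\end{equation}

\begin{theorem}\label{generator theorem}
Let $Q=p^m$ with $m\geq\deg u$. Every local relation in $D$ is a linear combination of a generic relation and of relations obtained by placing {\rm(\ref{basic})} in a ball $D_0\subset{\rm int}\,D$ and adding a fixed complex in $D\smallsetminus{\rm int}\,D_0$ to all its terms.
\end{theorem}

\begin{proof}
For $U\subset H$ and a linear map $\rho\colon U\to\F^{m+1}$, section \ref{lattice} gives
\begin{equation}\label{pullback}
\sum_{W\subset\F^{m+1}}\mu(W,\F^{m+1})\,[\rho^{-1}W]=\sum_{U'\subset U,\ \rho(U')=\F^{m+1}}\eps_{U'}.
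\end{equation}
By induction on $\dim U$, these vectors span the null vectors.

The shell $E=D\smallsetminus{\rm int}\,D_0$ has $H_n(E,\Gamma\sqcup\Gamma_0)\cong H\oplus\F^{m+1}$. Let $C\subset E$ realize the graph of $\rho$ as in lemma \ref{realization}. For each filling $L$ of $\Gamma_0$ we have $W(L\cup C)=\rho^{-1}W(L)$ and $b_n(L\cup C)=b_n(L)$. Add a spanning subcomplex $C'\subset C$ to all terms of (\ref{basic}), multiply by $(-X)^{|C|-|C'|}$, and sum over $C'$. The resulting combination has vector (\ref{pullback}). Now apply lemma \ref{reduction}.
\end{proof}

Theorem \ref{mod p theorem} decides the question for $P$ in any one manifold. We now find the evaluations for which an additional relation holds in every manifold.

\begin{theorem}\label{P theorem}
Let $X,Y,A,B$ be non-zero. The corresponding evaluation of $P$ has an additional local relation in every closed oriented $2n$-manifold if and only if
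$$XA^2=p^a,\qquad YB^2=p^b,\qquad AB=\pm p^{-c}$$
for integers $a,b,c\geq0$, with $AB\neq-1$ if $n$ is even. The basic relation then holds with $m=a+b+2c$.
\end{theorem}

\begin{proof}
Put $\alpha=X/B^2$ and $\gamma=AB$. Since $s(V^\perp)=b_n(M)-2\dim V+s(V)$, the weight (\ref{P weight}) is a non-zero multiple of
$$w(V)=\alpha^{\dim V}\gamma^{s(V)}.$$
Let $\mathcal F$ be the monoid, under orthogonal sum, of isometry classes of finite-dimensional spaces with a possibly degenerate bilinear form, symmetric if $n$ is even and alternating if $n$ is odd. Then $w$ is a character of $\mathcal F$.

Intersection forms belong to $\mathcal F$. For $p=2$ and odd $n$ this holds because $x^2=Sq^1Sq^{n-1}x=0$ on an oriented manifold. Conversely, every element of $\mathcal F$ occurs as a subspace of some $H_n(M)$. An alternating form embeds in a hyperbolic one, realized by $\#(S^n\times S^n)$. A symmetric matrix over $\F_p$ is a sum of matrices $vv^t$, where the vectors $v$ may be assumed to span, since $p$ copies of any term can be added. So a symmetric form embeds in the standard diagonal one, realized by $\#\C P^n$.

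By theorem \ref{mod p theorem}, the condition to be analyzed is that $Q=p^m$ and that $\hat w$ vanishes on all elements of $\mathcal F$ of dimension greater than $m$. Fix a non-trivial additive character $\psi$ of $\F_p$. A $j\times j$ matrix $q$ defines a character of $\mathcal F$, the Gauss sum
$$G_q(V)=\sum_{x\in V^j}\psi\Big(\sum_{i,l}q_{il}\,x_i\cdot x_l\Big).$$
We claim that $\hat w$ vanishes above dimension $m$ if and only if $w=G_q$ for some $j\leq m$.

Grouping the tuples $x$ by their span shows that $\widehat{G_q}$ vanishes above dimension $j$. Conversely, suppose $\hat w$ vanishes above dimension $m$. Then $w(V)$ is a sum, over $j\leq m$ and injective maps $\F^j\to V$, of a function of the form induced on $\F^j$. M\"obius inversion over the kernel replaces the sums over injective maps by sums over all maps, again with $j\leq m$. Fourier expansion then writes $w$ as a linear combination of the $G_q$. Distinct characters of a monoid are linearly independent, so $w$ is one of them. This proves the claim.

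It remains to compute the Gauss sums. For odd $n$ only the alternating matrix $q-q^t$ matters, and it is a sum of hyperbolic planes and zero lines. For even $n$ only the quadratic form defined by $q$ matters. It is a sum of hyperbolic planes, zero lines, and at most one anisotropic line or plane. The sum $G_q$ factors accordingly.

A zero line contributes $p^{\dim V}$, and a hyperbolic plane contributes
$$\sum_{x_1,x_2\in V}\psi(x_1\cdot x_2)=p^{2\dim V}p^{-s(V)}.$$
The anisotropic plane is the norm form of $\F_{p^2}$. Its factor is the Gauss sum of the Hermitian form on $V\otimes\F_{p^2}$, which has an orthonormal basis modulo its radical. Since $\sum_{z\in\F_{p^2}}\psi(z\bar z)=-p$, this factor is $p^{2\dim V}(-p)^{-s(V)}$.

An anisotropic line cannot occur if $w=G_q$. Indeed, on a non-degenerate one-dimensional $V$ its factor is zero for $p=2$, and for odd $p$ it changes sign when the form is multiplied by a non-square. But $w$ takes the same non-zero value $\alpha\gamma$ on all such $V$.

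Thus the condition is that $XY=p^m$, $\alpha=p^j$ and $\gamma=\pm p^{-c}$, with $0\leq2c\leq j\leq m$. For even $n$ the minus sign requires $c\geq1$. For odd $n$ the sign is immaterial, because $s(V)$ is even. Finally, $XA^2=\alpha\gamma^2=p^{j-2c}$ and $YB^2=XY/\alpha=p^{m-j}$.
\end{proof}

\section{The skein module of a manifold} \label{skein section}

We again allow $\F=\Q$ or $\F_p$, and we now disregard the triangulations of fillings and exteriors.

\begin{Definition}
A \emph{move} replaces a polyhedron $L_1\cup L'$ by $L_2\cup L'$, where $L'$ is an exterior and $L_1,L_2$ are fillings in some ball with $W(L_1)=W(L_2)$ and $b_n(L_1)=b_n(L_2)$. Let $\sim$ be the equivalence relation generated by moves. The \emph{skein module} $\Sk_Q(M)$ is the complex vector space spanned by the equivalence classes, modulo $L\sqcup S=Q\,L$. Here $S$ is a \emph{trivial sphere}, the boundary of an $(n+1)$-simplex disjoint from $L$.
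\end{Definition}

In $\Sk_Q(M)$ we have $L_1\cup L'=Q^{b_n(L_1)}L_{W(L_1)}\cup L'$. So every linear functional $g$ on $\Sk_Q(M)$ gives a state sum $\sum_{L\subset K}X^{|K|-|L|}g(L)$ satisfying all generic relations. By (\ref{gluing}), the sums (\ref{state sum}) are of this type.

Let $\pi=\pi_1M$ and $\Lambda=\F[\pi]$. We regard $\Lambda$-modules as local systems on $M$. A \emph{pair} $(\cM,x)$ consists of a finitely presented module $\cM$ and a class $x\in H_n(M;\cM)$. A morphism of pairs is a module map carrying one class to the other. A quotient of $\cM$ always carries the image of $x$.

For a complex $L$, let $\widetilde L$ be its preimage in the universal cover $\widetilde M$. An element of $H_n(L;\cE)$ is an equivariant function from the oriented $n$-simplices of $\widetilde L$ to $\cE$, satisfying the cycle equation at each $(n-1)$-simplex. Let $\cM(L)$ be the vector space spanned by these $n$-simplices modulo the cycle equations. It is a finitely presented module, and
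$$H_n(L;\cE)={\rm Hom}_\Lambda(\cM(L),\cE).$$
The identity map is a \emph{universal cycle}, and we let $x(L)\in H_n(M;\cM(L))$ be its class. By the Yoneda lemma, the pair $(\cM(L),x(L))$ is determined up to isomorphism by the natural transformation $H_n(L;-)\to H_n(M;-)$. In particular it does not depend on the triangulation.

\begin{theorem}\label{skein theorem}
The map $L\mapsto(\cM(L),x(L))$ is a bijection from equivalence classes of polyhedra in $M$ to isomorphism classes of pairs. Consequently $\Sk_Q(M)$ is the span of the isomorphism classes of pairs, modulo $(\cM\oplus\Lambda,x\oplus0)=Q\,(\cM,x)$.
\end{theorem}

\begin{proof}
We first check that the map is well defined. A lift of the ball $D$ trivializes all local systems over it. Splitting the surjection $H_n(L_1,\Gamma)\to W(L_1)$ gives an isomorphism, natural in $\cE$,
\begin{equation}\label{twisted}
H_n(L_1\cup L';\cE)\cong\big(H_n(L_1)\otimes\cE\big)\oplus\{c\in H_n(L',\Gamma;\cE):\partial c\in W(L_1)\otimes\cE\}.
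\end{equation}
The first summand maps to zero in $H_n(M;\cE)\cong H_n(M,D;\cE)$, and the second maps by inclusion. So a move does not change the pair. Adding a trivial sphere adds the summand $(\Lambda,0)$.

The rest of the proof realizes operations on presentations of modules by moves. We use two observations repeatedly. First, two fillings differ by a move if there is an isomorphism between their spaces of relative $n$-cycles which preserves boundaries.

Second, a connected subpolyhedron of $M$, of any dimension, which collapses to a graph and lifts to $\widetilde M$ lies in the interior of a ball. Indeed, the graph is null-homotopic, so it is ambient isotopic into a ball because $\dim M\geq4$. The claim then follows from the uniqueness of regular neighborhoods. By general position, the boundary of the ball may be assumed to meet a given polyhedron in dimension less than $n$. We call this \emph{engulfing}.

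A \emph{probe} for a polyhedron $L$ is a ball $D$, with a chosen lift to $\widetilde M$, which meets $L$ in disjoint properly embedded oriented $n$-disks $d_1,\dots,d_t$, all lying in the open set where $L$ is an $n$-manifold. We can triangulate $L$ so that each disk lies in an open simplex. The lifted disks determine elements $a_1,\dots,a_t\in\cM(L)$.

Every finite list of $n$-simplices of $\widetilde L$ comes from a probe. To see this, join a point outside $L$ to distinct points of their images by a star of arcs in the appropriate homotopy classes, otherwise disjoint from $L$, and take a thin regular neighborhood. The arcs can be chosen to miss a given probe. In the same way we can enlarge a probe by further disks, or join two disjoint probes into one.

For a subspace $U\subset\F^t$, let $L^U$ be obtained from $L$ by replacing the disks by the filling $L_W$ with $W=U^\perp$. By (\ref{twisted}), the pair of $L^U$ is $\cM(L)/I$, where $I$ is generated by the elements $\sum v_ia_i$ with $v\in U$. Similarly:

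\medskip
$(*)$ \emph{If a ball $D^+$ contains $D$ in its interior, the relative cycles of $L^U\cap D^+$ correspond, preserving boundaries, to the relative cycles of $L\cap D^+$ whose vector of coefficients on $d_1,\dots,d_t$ lies in $U^\perp$.}

\begin{lemma}\label{quotient lemma}
The equivalence class of $L^U$ depends only on $L$ and on the submodule $I$.
\end{lemma}

\begin{proof}
Suppose first that $I=0$. We show that $L^U\sim L$. For $v$ in a basis of $U$, the corresponding combination of simplices of $\widetilde L$ is a combination of the cycle equations at finitely many $(n-1)$-simplices $\tau$. Enlarge the probe so that its lift has a disk in every $n$-simplex containing one of these $\tau$. Then $U$ lies in the span $U_1$ of finitely many vectors $v$ of two types:
\begin{itemize}
\item the difference of two equally oriented disks in the same simplex of $\widetilde L$;
\item the cycle equation at some $\tau$, written using one disk in each adjacent simplex.
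\end{itemize}

Fix one such $v$. Join the boundaries of its disks by a tree $G\subset L$ which is otherwise disjoint from $D$. In the first case $G$ is an arc in the simplex, and in the second it is a star centered at an interior point of $\tau$. This is possible because the complement of the disks in each open simplex is connected. The union $D\cup G$ lifts to $\widetilde M$, so it can be engulfed in a ball $D^+$.

The coefficient of a relative cycle of $L\cap D^+$ is constant along each edge of $G$, and in the second case the cycle equation holds at the center. So the coefficient vector is orthogonal to $v$. By $(*)$, $L^{U'}\sim L^{U'+\langle v\rangle}$ for every subspace $U'$. Adding the vectors one at a time, starting from $U'=0$ and from $U'=U$, gives $L\sim L^{U_1}\sim L^U$.

In general, let $U$ and $U'$ belong to two probes and define the same $I$. Each may be replaced by a smaller probe inside it, containing a subdisk of each $d_i$. By $(*)$ this is a move. So we may assume that both probes are thin neighborhoods of stars, and by general position that they are disjoint. The first part then gives $L^U\sim(L^U)^{U'}=(L^{U'})^U\sim L^{U'}$.
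\end{proof}

Write $L/I$ for this class. Joining disjoint probes shows that $L/(I+I')$ may be formed in two steps.

Let $(\cM,x)$ be a pair, and let $K$ be the $n$-skeleton of a triangulation of $M$. Choose a cycle $z\in H_n(K;\cM)$ representing $x$, and $r$ disjoint trivial spheres $S_i$ labeled by elements $y_i\in\cM$. Put $K_y=K\sqcup S_1\sqcup\dots\sqcup S_r$. These data give a map
$$(z,y)\colon\ \cM(K_y)=\cM(K)\oplus\Lambda^r\longrightarrow\cM,$$
and we choose $y$ so that it is onto. Its kernel $I$ is finitely generated, because $\cM$ is finitely presented. Set $[z;y]=K_y/I$. This class has pair $(\cM,x)$, which proves surjectivity. Injectivity takes three steps.

\emph{Step 1: $[z;y]$ does not depend on $y$.} It suffices to add one sphere $S$, bounding a simplex $\Delta$, with an arbitrary label. The label is the image of some $a\in\cM(K_y)$. The new kernel is generated by $I$ and $e-a$, where $e$ is the new free generator. Impose $e-a$ by a separate probe, whose star meets $\Delta$ only in one endpoint on $S$. Engulf the union of $\Delta$ and the star, and take the probe inside this ball. The equation determines the coefficient on $S$ and puts no condition on the rest of a relative cycle. By $(*)$, removing $S$ together with the equation is a move. We may now write $[z]$ for $[z;y]$.

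\emph{Step 2: $[z]$ depends only on the homology class of $z$.} It suffices to replace $z$ by $z+\partial(w\widetilde\Delta)$, where $w\in\cM$ and $\widetilde\Delta$ is a lift of an $(n+1)$-simplex $\Delta$ of $M$. Take the $y_i$ to generate $\cM$. Choose one lift $\tilde\sigma$ of each $n$-simplex $\sigma$ of $K$, lifting the faces of $\Delta$ to faces of $\widetilde\Delta$. Let $\lambda_\sigma,\eta\in\Lambda^r$ map to $z(\tilde\sigma)$ and $w$ respectively.

The kernel for $z$ is generated by finitely many elements of $\Lambda^r$ together with the elements $\tilde\sigma-\lambda_\sigma$. For the new cycle, the latter are replaced by
$$\tilde\sigma-\lambda_\sigma-[\Delta:\sigma]\,\eta,$$
where $[\Delta:\sigma]$ is the incidence number. Use the same probe for both sets of generators. It has one disk in each $\tilde\sigma$, and one in each lift of a sphere which occurs in these formulas.

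Its star can be chosen to meet $\Delta$ only at the endpoints on the faces of $\Delta$, since removing a simplex from $M$ does not change $\pi$. All these endpoints lift to $\widetilde\Delta$, so the union of $\Delta$ and the star can be engulfed in a ball $D^+$. Take the probe inside $D^+$. For a relative cycle $c$ of $K_y\cap D^+$, let $\eta(c)$ be the combination of its coefficients specified by $\eta$. The map
$$c\longmapsto c+\eta(c)\,\partial\Delta$$
preserves boundaries, and it carries the solutions of the first set of equations bijectively to those of the second. By $(*)$ the two polyhedra differ by a move.

\emph{Step 3: conclusion.} Suppose that $L_1$ and $L_2$ both have pair $(\cM,x)$. Triangulate $M$ so that both are subcomplexes, and let $z_i\in H_n(K;\cM)$ be their universal cycles. The kernel of $z_i\colon\cM(K)\to\cM$ is generated by the $n$-simplices not in $L_i$. So $[z_i]$ is represented by $K$ with an open disk removed from each of them.

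Delete the remains of these simplices one at a time, and then the lower-dimensional simplices not in $L_i$. Each deletion takes place in the interior of a ball and does not change the relative $n$-cycles. Hence $[z_i]$ is the class of $L_i$. Since $z_1$ and $z_2$ are homologous, $L_1\sim L_2$.
\end{proof}

Now let $\F=\F_p$ and $Q=p^m$. The \emph{reduced skein module} $\overline{\Sk}_m(M)$ is the quotient of $\Sk_Q(M)$ by the additional relations
\begin{equation}\label{reduced}
\sum_{W\subset U}\mu(W,U)\,L_W\cup L'=0,\qquad\dim U>m.
\end{equation}
By the proof of theorem \ref{generator theorem}, it is enough to impose the one supported on $m+1$ spheres.

\begin{theorem}\label{gauge theorem}
The space $\overline{\Sk}_m(M)$ is finite-dimensional. Its dual has a basis consisting of the functionals
$$\Phi_{\cE,\zeta}(L)=\#\{z\in H_n(L;\cE):\ [z]=\zeta\text{ in }H_n(M;\cE)\},$$
one for each isomorphism class of pairs $(\cE,\zeta)$ with $\dim_{\F}\cE=m$.
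\end{theorem}

\begin{proof}
Since $\pi$ is finitely generated, finite-dimensional modules are finitely presented, and there are finitely many pairs of each finite dimension. For a function $g$ on pairs, define $\hat g$ on finite-dimensional pairs by $g(\cM)=\sum_J\hat g(\cM/J)$, where $J$ runs over all submodules. This is the inversion used by Lov\'asz \cite{Lovasz} for homomorphism counts.

The function $\Phi_{\cE,\zeta}$ counts morphisms of pairs into $(\cE,\zeta)$, so it is a functional on $\Sk_Q(M)$. For $h\in H\otimes\cE$ there is a subspace $Z\subset H$ of dimension at most $m$ such that $h\in W\otimes\cE$ exactly when $Z\subset W$. Since $\sum_{Z\subset W\subset U}\mu(W,U)=0$ for $\dim U>m$, formula (\ref{twisted}) shows that $\Phi_{\cE,\zeta}$ respects (\ref{reduced}). The function $\widehat\Phi_{\cE,\zeta}$ counts injective morphisms. Among $m$-dimensional pairs it is non-zero only at $(\cE,\zeta)$, so the functionals are linearly independent.

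It remains to show that a functional $g$ on $\overline{\Sk}_m(M)$ is determined by the values of $\hat g$ in dimension $m$. By theorem \ref{skein theorem}, $g$ is a function on pairs. Fix a pair $(\cM,x)$, and let $\Omega\subset\{0,1\}^{\cM}$ be the compact space of all submodules. For a finitely generated submodule $I$, let $1_I$ be the indicator of $\{J\in\Omega:J\supset I\}$. These functions are linearly independent and span the locally constant functions on $\Omega$. Define a linear functional on that space by $\int1_I=g(\cM/I)$.

Let $a_0,\dots,a_m\in\cM$. For $U\subset\F^{m+1}$, let $I_U$ be generated by the elements $\sum v_ia_i$ with $v\in U$. The function
$$\chi=\sum_{U\subset\F^{m+1}}\mu(0,U)\,1_{I_U}$$
is the indicator of the set of $J$ modulo which the $a_i$ are linearly independent over $\F$. We claim that $\int1_I\,\chi=0$ for every $I$.

Realize $\cM/I$ by a polyhedron, and choose a probe in which each $a_i$ is a linear combination of the disks. These combinations define a map $\rho\colon\F^t\to\F^{m+1}$. The filling with subspace $\rho^{-1}(U^\perp)$ gives the pair $\cM/(I+I_U)$. Since $\mu(0,U)=\mu(U^\perp,\F^{m+1})$, the claim follows from (\ref{pullback}) and (\ref{reduced}).

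Let $\Omega_m$ be the set of submodules of codimension at most $m$. It is finite, and its members are finitely generated. Its complement is covered by the open sets $\{\chi=1\}$. By the claim and compactness, $\int f=0$ whenever $f$ vanishes on $\Omega_m$. Therefore
\begin{equation}\label{integral}
\int f=\sum_{J\in\Omega_m}f(J)\,\hat g(\cM/J),
\end{equation}
because both sides depend only on $f|_{\Omega_m}$, and they agree on the functions $1_I$ with $I\in\Omega_m$. Taking $f=1$ shows that $g$ is determined by $\hat g$ in dimensions at most $m$.

Finally, let $(\cE,\zeta)$ have dimension $j<m$. Apply (\ref{integral}) to $\cM=\cE\oplus\Lambda$ and to the indicator $f$ of $\{J:J\cap\cE=0\}$. M\"obius inversion writes $f$ as a combination of the $1_I$ with $I\subset\cE$. Since $g(\cE/I\oplus\Lambda)=p^mg(\cE/I)$, we get $\int f=p^m\hat g(\cE)$.

On the right side of (\ref{integral}), the $p^j$ complements of $\cE$ in $\cM$ each contribute $\hat g(\cE)$, and all other terms have dimension greater than $j$. So $(p^m-p^j)\hat g(\cE)$ is determined by the values of $\hat g$ in dimensions $j+1,\dots,m$. Downward induction on $j$ finishes the proof.
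\end{proof}

By Poincar\'e duality, the pairs in theorem \ref{gauge theorem} are the homotopy classes of maps from $M$ to the homotopy quotient of $K(\F_p^m,n)$ by $GL_m(\F_p)$. So $\overline{\Sk}_m(M)$ is the state space of the untwisted Dijkgraaf--Witten theory with this target \cite{DW, Quinn}.

\section{Examples and evaluations} \label{examples}

\subsection{Examples}
If $M$ is simply connected, the pair of $L$ is determined by $k(L)$ and $V(L)$. Hence the functionals on $\Sk_Q(M)$ are exactly the functions $Q^{k(L)}u(V(L))$. The dimension of $\overline{\Sk}_m(M)$ is the number of subspaces of $H_n(M;\F_p)$ of dimension at most $m$.

For $M=S^1\times S^{2n-1}$ all the groups $H_n(M;\cM)$ vanish, and $P$ equals $T$. Nevertheless $\Sk_Q(M)$ is infinite-dimensional, with a basis indexed by the finitely generated torsion $\F[t^{\pm1}]$-modules. The dimension of $\overline{\Sk}_m(M)$ is the number of conjugacy classes in $GL_m(\F_p)$.

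For $p=2$ and $m=1$, take $\Gamma_0$ to be two unknotted and unlinked spheres. Relation (\ref{reduced}) reads
$$(\text{both disks})-(\text{first disk})-(\text{second disk})-(\text{tube})+2\,(\text{empty filling})=0,$$
and $\overline{\Sk}_1(M)$ has dimension $|H_n(M;\F_2)|$.

\subsection{Embeddings in homology spheres}
Now let $M$ be smooth, let $K$ be a subcomplex of a smooth triangulation, and use rational coefficients. The value $P_{K,M}(1,1,0,1)$ counts the spanning subcomplexes with $s(V(L))=0$. The next theorem compares this condition with embeddability. Its proof is a rational version of the surgery procedure of \cite{Milnor, KM}. In dimension $4$, obstructions beyond the intersection form were studied in \cite{Kr}.

\begin{theorem}\label{sphere theorem}
Let $n\geq3$. A regular neighborhood $N$ of $L\subset K$ embeds smoothly in a rational homology $2n$-sphere if and only if $s(V(L))=0$ and the rational Pontryagin classes of $M$ vanish on $L$. For $n=2$ these conditions are not sufficient.
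\end{theorem}

\begin{proof}
The conditions are necessary, since the intersection form and the Pontryagin classes of $N$ are induced from any ambient manifold.

For the converse, let $\Sigma\supset N$ be the double $\partial(N\times[0,1])$, made connected by connected sums away from $N$. It is null-bordant, and its rational Pontryagin classes vanish. We modify $\Sigma$ by surgeries away from $N$, first on circles to make it simply connected, and then on spheres which are non-zero in rational homology. In degrees divisible by $4$, the cohomology of the trace of such a surgery injects into that of $\Sigma$. So the Pontryagin classes remain zero. In particular, every homotopy class of spheres has a non-zero multiple with stably trivial normal bundle.

We use the rational Hurewicz theorem \cite{KK}: if a simply connected space has vanishing reduced rational homology through degree $r$, then $\pi_i\otimes\Q\to H_i$ is onto for $0<i\leq2r+1$.

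Proceed by induction on $j=2,\dots,n-1$. A multiple of any non-zero class in $H_j(\Sigma)$ is represented by an embedded sphere with trivial normal bundle. By general position it misses $L$, and so it can be pushed off $N$. Surgery on it lowers $b_j$ and leaves the lower Betti numbers unchanged. We thus reach $b_j(\Sigma)=0$ for $0<j<n$.

The image $V$ of $H_n(N)$ in $H_n(\Sigma)$ is isotropic. If $b_n(\Sigma)>0$, there is a non-zero $x\in V^\perp$ with $x\cdot x=0$. When $V\neq0$ take $x\in V$. When $V=0$, use the Lagrangian subspace given by a null-bordism.

The complement $C=\Sigma\smallsetminus N$ is simply connected, and $H_i(\Sigma,C)\cong H^{2n-i}(N)$. Hence $C$ has no reduced rational homology through degree $n-2$, and the image of $H_n(C)$ is $V^\perp$. Since $n\leq2(n-2)+1$, a multiple of $x$ is spherical in $C$. By the Whitney trick it is represented by an embedded sphere, which we may take to have stably trivial normal bundle.

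For even $n$ this bundle is trivial, because $x\cdot x=0$. For odd $n$ it has order at most $2$ and admits a nowhere zero section. The connected sum of the sphere with a parallel copy then has trivial normal bundle. Perform surgery on the resulting sphere. Some class intersects $x$ non-trivially, so the lower Betti numbers stay zero. By the Euler characteristic, $b_n$ drops by $2$. Repeating this step gives a rational homology sphere containing $N$.

For $n=2$, let $N$ be the $4$-ball with $2$-handles attached along the $0$-framed Borromean rings. It is a regular neighborhood of a $2$-complex in its double. Its intersection form is zero, and $\partial N=T^3$. Suppose $N$ embeds in a rational homology sphere, with closed complement $C$. The Mayer--Vietoris sequence gives $H^1(C)\cong H^1(T^3)$ and $H^2(C)=0$. Then all cup products of one-dimensional classes on $T^3$ would vanish, which is false.
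\end{proof}

So the count proposed in \cite{KR} is correct for all $6$-manifolds. It is also correct for all higher-dimensional manifolds whose rational Pontryagin classes vanish in degrees at most $n$. For each $n\geq4$ it fails for $\C P^2\times\{*\}\subset\C P^2\times S^{2n-4}$.

\section{Remarks and questions} \label{questions}

{\bf 1.} Over $\F_p$ the form $Q^{\dim W\cap W'}$ is diagonal in the basis $\eps_U$, with entries $\prod_{i<\dim U}(Q-p^i)$. It is therefore positive semidefinite for all $\Gamma$ exactly when $Q$ is a power of $p$. The continuous range $Q\geq4$ of the planar theory has no counterpart.

{\bf 2.} Our results show that Tutte's linear relation at the square of the golden ratio has no analogue for $n\geq2$, in any characteristic. They concern linear relations valid for all exteriors. We have not excluded identities which hold only for full skeleta of triangulations, in particular non-linear ones resembling the golden identity.

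{\bf 3.} Theorem \ref{skein theorem} gives a refinement of $P$ in which each subcomplex is weighted by its pair $(\cM(L),x(L))$. How does the duality of \cite{KR} act on pairs?

{\bf 4.} Theorem \ref{sphere theorem} uses the same coefficients as \cite{KR}. Its counterexamples apply to integral homology spheres as well, but we do not give an embedding criterion in that setting.

\end{document}
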